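\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\title{On the uniqueness of the gravitational field of a mass point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
Bel singled out Schwarzschild's point mass among spherically symmetric fields given by power series at the source. We remove both assumptions. For an isolated static vacuum field with an arbitrarily singular source we prove that $g_{00}$ cannot vanish faster than the first power of the conformal distance to the source, and that, if the topology is finite, only Schwarzschild's solution attains this exponent. Every smaller positive exponent is attained by a non-spherical point mass. The result extends the uniqueness theorem of Israel and of Bunting and Masood-ul-Alam to fields which are not assumed to have a regular horizon.
\end{abstract}

\section*{Introduction}

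In 2007 Bel \cite{Bel} returned to Schwarzschild's problem of finding the field of a point particle. He measured distances with a metric conformal to the space metric, for which the source is a point \cite{Bel69}, and proved that a single form of the solution meets Schwarzschild's requirements. His proof assumes spherical symmetry and convergent expansions in the distance $r$ to the source.

Uniqueness without symmetry is known when the source is a regular horizon. Israel \cite{Israel} and Robinson \cite{Robinson} treated a connected horizon, and Bunting and Masood-ul-Alam \cite{BM} a disconnected one. Later work admitted degenerate horizons \cite{Chrusciel,CG}, dropped asymptotic flatness \cite{Reiris}, or replaced the horizon by a photon surface, which allows negative masses \cite{CCF}. These theorems, like the recent ones in the static \cite{FR} and stationary \cite{HLLZ} cases, start from a geometry that is smooth up to an inner boundary or across a horizon. Most static solutions are singular where $g_{00}$ vanishes \cite{Anderson}, and to these they do not apply.

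We prove here a uniqueness theorem that asks for no regularity at the source. Its only analytic condition there bears on the size of $A=-g_{00}$:

\medskip
{\it An isolated static vacuum field of finite topology which satisfies, for every $\varepsilon>0$, the inequality $A\le r^{1-\varepsilon}$ close enough to its source is Schwarzschild's field of positive mass.}
\medskip

\noindent The source is not assumed to be a point, or even connected; this follows. The exponent $1$ cannot be lowered. The same proof characterizes the negative mass solution. To our knowledge these results are new even for a single source.

The first section recalls Bel's result and shows that, without symmetry, being a point does not determine the source. Section 2 contains the local formulas. Section 3 bounds the exponent and settles the case of a single source by elementary means. Section 4 deals with several sources. The complete statement is in Section 5.

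\section{Bel's form of Schwarzschild's solution}

We write a static line-element as\,\footnote{Units are such that $c=G=1$.}
\begin{equation}
\label{static}
ds^2=-A\,dt^2+A^{-1}\bar g ,
\end{equation}
where $A>0$ and the Riemannian metric $\bar g$ are smooth on a connected orientable 3-manifold $V_3$ without boundary. Bel takes $\bar g=dr^2+r^2\bar C(r)d\Omega^2$ and expands $A=a_0r^s+\cdots$, and $\bar C$ likewise. Einstein's equations leave only the exponents $s=0,\pm1$. Requiring that $r=0$ be a point and that the far field be that of a mass $m>0$, he finds $s=1$ and
\begin{equation}
\label{bel}
A=\frac{r}{r+2m},\qquad \bar g=dr^2+r(r+2m)\,d\Omega^2,\qquad r>0 .
\end{equation}

These notions make sense without symmetry. The {\it source} $S$ is the set of points added to $(V_3,\bar g)$ by Cauchy completion, and $r$ is the $\bar g$-distance to $S$. The exponent $s$ is replaced by two {\it indices}:
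\begin{equation}
\label{index}
\sigma_-=\liminf_{r\to0}\frac{\ln A}{\ln r},\qquad
\sigma_+=\limsup_{r\to0}\frac{\ln A}{\ln r}.
\end{equation}

The condition that $S$ be a point no longer gives uniqueness. Consider the vacuum solutions of Zipoy and Voorhees \cite{ZV} with mass $m=\ell\delta$, where $\ell>0$ and $\delta\ge1$. They are defined for $\xi>1$ by
\begin{gather}
A=\left(\frac{\xi-1}{\xi+1}\right)^{\delta},\qquad
B=\frac{\xi^2-1}{\xi^2-\cos^2\theta},\nonumber\\
\label{zv}
\bar g=\ell^2\left[B^{\delta^2-1}\left(d\xi^2+(\xi^2-1)d\theta^2\right)+(\xi^2-1)\sin^2\theta\,d\varphi^2\right],
\end{gather}
and reduce to (\ref{bel}) for $\delta=1$. Since $B\le1$, the metric (\ref{zv}) is bounded above by the one with $\delta=1$. All sequences with $\xi\to1$ therefore define one and the same point of $S$. Since $B\ge1-\xi^{-2}$, with equality on the equator, $S$ has no other point and
\begin{equation}
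r\ge\ell\int_1^\xi(1-\eta^{-2})^{(\delta^2-1)/2}d\eta\sim{\rm const}\cdot(\xi-1)^{(\delta^2+1)/2},
\end{equation}
again with equality on the equator. Hence
\begin{equation}
\label{zvindex}
\sigma_-=\frac{2\delta}{1+\delta^2}.
\end{equation}
For each $m>0$ there are thus point masses with any index $\sigma_-$ in $(0,1]$. We shall see that Schwarzschild's is distinguished by having the largest possible index.

\section{Local properties of static solutions}

(a) {\it Einstein's equations}.- In this section and the next, all metric notions refer to $\bar g$. With $A=e^{-2u}$ the vacuum equations are
\begin{equation}
\label{einstein}
{\rm Ric}=2\,du\otimes du,\qquad \Delta u=0 .
\end{equation}
Their solutions are real analytic \cite{MzH}. The substitution $u\to-u$ preserves the equations and the distance $r$ \cite{Buchdahl}. It changes $\sigma_\pm$ into $-\sigma_\mp$, so it is enough to study $\sigma_-$.

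Put $w=|\nabla u|$. Bochner's formula reads
\begin{equation}
\label{bochner}
\tfrac12\Delta w^2=|\nabla^2u|^2+2w^4 .
\end{equation}

(b) {\it A bound on the field}.- We need a version for $\bar g$ of an estimate of Anderson \cite{Anderson}. Let $d$ be the distance from a point $x$ and let $L<r(x)$. The ball $d\le L$ is compact. On it $\Delta d^2\le6$ in the barrier sense, because ${\rm Ric}\ge0$. The function $\Phi=6L^2(L^2-d^2)^{-2}$ therefore satisfies
\begin{equation}
\Delta\Phi\le\frac{72L^2(L^2+d^2)}{(L^2-d^2)^4}\le4\Phi^2 .
\end{equation}
By (\ref{bochner}), $\Delta w^2\ge4w^4$, so $w^2-\Phi$ cannot have a positive maximum in $d<L$. It tends to $-\infty$ at $d=L$, and hence $w^2(x)\le6/L^2$. Letting $L\to r(x)$ gives
\begin{equation}
\label{gradient}
w\le\sqrt6/r .
\end{equation}

(c) {\it Equipotential surfaces}.- Suppose that for $\tau$ in some interval the surfaces $\Sigma_\tau=\{u=\tau\}$ form a smooth family of compact surfaces, possibly disconnected, on which $w>0$. Put $\nu=\nabla u/w$. Let $k=-w^{-1}\nabla^2u|_{T\Sigma_\tau}$ be the second fundamental form with respect to $-\nu$, with trace $H$ and trace-free part $k^\circ$. Let $\nabla^\top$ be the tangential gradient and $K$ the Gauss curvature. From $\Delta u=0$, Eq.~(\ref{bochner}) and the Gauss equation we get, respectively,
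\begin{gather}
\partial_\nu w=Hw,\qquad
w^{-1}\Delta w=|k|^2+|\nabla^\top\ln w|^2+2w^2,\label{pointwise}\\
2K=H^2-|k|^2-2w^2 .\label{gauss}
\end{gather}
Define
\begin{equation}
W(\tau)=\int_{\Sigma_\tau}w^2,\qquad p=W'/W .
\end{equation}
The divergence theorem applied to $w\nabla u$ and to $\nabla w$, together with the coarea formula, gives
\begin{equation}
\label{derivatives}
W'=\int_{\Sigma_\tau}\partial_\nu w=\int_{\Sigma_\tau}Hw,\qquad
W''=\int_{\Sigma_\tau}w^{-1}\Delta w .
\end{equation}

(d) {\it Two identities}.- The departure from spherical symmetry is measured by
\begin{equation}
\alpha=\int_{\Sigma_\tau}|k^\circ|^2,\qquad
\beta=\int_{\Sigma_\tau}|\nabla^\top\ln w|^2,\qquad
\gamma=\int_{\Sigma_\tau}(H-pw)^2 .
\end{equation}
By (\ref{derivatives}), $H-pw$ is orthogonal to $w$ in $L^2(\Sigma_\tau)$, so $\int H^2=\gamma+p^2W$. Let $\chi$ be the Euler characteristic of $\Sigma_\tau$. Integrating (\ref{pointwise}) and (\ref{gauss}) we obtain
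\begin{equation}
2W''=2\alpha+2\beta+\gamma+p^2W+4W,\qquad
8\pi\chi=\gamma+p^2W-2\alpha-4W .
\end{equation}
The function
\begin{equation}
Q=(p^2-4)W
\end{equation}
has derivative $p(2W''-p^2W-4W)$. Therefore
\begin{equation}
\label{key}
Q'=p\,(2\alpha+2\beta+\gamma),\qquad Q=8\pi\chi+2\alpha-\gamma .
\end{equation}
For any constant $n$ the term $\alpha$ can be eliminated between these two identities:
\begin{equation}
\label{Z}
Z=\frac{Q-16\pi n}{W},\qquad
Z'=\frac{2p}{W}\left[\beta+\gamma+4\pi(2n-\chi)\right].
\end{equation}

Monotone integrals over equipotentials, combined with the Gauss--Bonnet theorem, go back to Israel \cite{Israel} and Robinson \cite{Robinson}; see also \cite{AM}. The function $W$ appears in the work of Munteanu and Wang \cite{MW} on scalar curvature, which builds on Stern's \cite{Stern}. What allows us to treat singular sources is that the limit of $Z$ at the source depends only on the rate of growth of $W$.

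\section{Global solutions}

(a) {\it Side conditions}.- We call a solution {\it isolated} if it satisfies the following two conditions.

(H1) There is a closed subset $E$ of $V_3$, diffeomorphic to the complement of an open ball of $\mathbb R^3$, on which
\begin{equation}
\label{af}
\bar g_{ij}=\delta_{ij}+O(|x|^{-2}),\qquad u=m/|x|+O(|x|^{-2}).
\end{equation}
Here and below, expansions at infinity may be differentiated.\footnote{For static vacuum fields the usual weaker fall-off conditions imply (\ref{af}) in suitable coordinates \cite{Beig}.}

(H2) The source is not empty, and $r\to0$ along every sequence of $V_3-E$ that has no accumulation point in $V_3$.

\noindent We say that the solution has {\it finite topology} if moreover:

(H3) The dimension $n$ of $H_2(V_3;\mathbb Z_2)$ is finite.

\noindent For $\mathbb R^3$ minus finitely many points, $n$ is the number of points. Bel's manifold has $n=1$.

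From now on we consider an isolated solution with $\sigma_->0$. Then $u\to+\infty$ at the source and $u\to0$ at infinity. By the maximum principle $u$ is positive, and it is a proper map onto $(0,\infty)$. The flux $\int_{\Sigma_\tau}w$ is the same for all regular values $\tau$ and equals $4\pi m$, so $m>0$. For small $\tau$, Eq.~(\ref{af}) shows that $\Sigma_\tau$ is a regular sphere and that
\begin{equation}
\label{initial}
W\sim4\pi\tau^2,\qquad W'\sim8\pi\tau,\qquad Q\to16\pi\qquad(\tau\to0).
\end{equation}

(b) {\it Critical values}.- As $u$ is analytic and proper, its critical values form a locally finite subset of $(0,\infty)$ \cite{Soucek}. Let $\tau_1<\tau_2$ be regular values. Since $w$ is locally Lipschitz,
\begin{equation}
W(\tau_2)-W(\tau_1)=\int_{\tau_1<u<\tau_2}\nabla w\cdot\nabla u ,
\end{equation}
so $W$ extends continuously across the critical values. By (\ref{bochner}) and $|\nabla w|\le|\nabla^2u|$, the function $(w^2+\varepsilon)^{1/2}$ is subharmonic. Comparing its fluxes through $\Sigma_{\tau_1}$ and $\Sigma_{\tau_2}$ and letting $\varepsilon\to0$, we get $W'(\tau_1)\le W'(\tau_2)$.

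It follows that $W$ and $W'$ are positive, and that $Q$ and $Z$ can only jump upwards at a critical value. By (\ref{key}) and (\ref{initial}), $Q$ is nondecreasing and
\begin{equation}
\label{lower}
Q(\tau)\ge16\pi+\int_0^\tau p\,(2\alpha+2\beta+\gamma)\,d\tau',\qquad p>2 .
\end{equation}

(c) {\it The bound on the index}.- Let $0<s<\sigma_-$. Near the source $A\le r^s$, so $r\ge e^{-2\tau/s}$ on $\Sigma_\tau$ for large $\tau$. By (\ref{gradient}),
\begin{equation}
\label{growth}
W(\tau)\le4\pi m\max_{\Sigma_\tau}w\le4\pi m\sqrt6\,e^{2\tau/s}.
\end{equation}
On the other hand $(\ln W)'=p>2$. Hence $s\le1$, and we have proved that
\begin{equation}
\label{bound}
\sigma_-\le1 .
\end{equation}

(d) {\it The role of the topology}.- Assume now (H3) as well. The components of a regular $\Sigma_\tau$ are linearly independent in $H_2(V_3;\mathbb Z_2)$. Otherwise some of them would together bound a compact region, on which the harmonic function $u$ would be constant. So there are at most $n$ components, and $\chi\le2n$.

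With this value of $n$, Eq.~(\ref{Z}) and paragraph (b) show that $Z$ is nondecreasing on $(0,\infty)$. Now $p^2=4+Z+16\pi n/W$ and $W\to\infty$. Therefore $p$ has a limit $\lambda$ as $\tau\to\infty$, and $Z\le\lambda^2-4$. This limit is also that of $\tau^{-1}\ln W$, which is controlled by (\ref{growth}). We conclude that
\begin{equation}
\label{upper}
2\le\lambda\le2/\sigma_-,\qquad Q\le16\pi n+(\lambda^2-4)W .
\end{equation}

If $\sigma_-=1$, then $\lambda=2$ and $Q\le16\pi n$. If in addition $n=1$, comparison with (\ref{lower}) gives
\begin{equation}
\label{round}
\alpha=\beta=\gamma=0\quad\mbox{at every regular value.}
\end{equation}

(e) {\it The global form}.- We show that (\ref{round}) implies (\ref{bel}), whatever the value of $n$. Let $\tau_*$ be the least critical value of $u$, or $\infty$ if there is none. For $\tau<\tau_*$ the surface $\Sigma_\tau$ is a sphere and $Q=16\pi$, that is, $W'^2=4W^2+16\pi W$. Hence $W=4\pi\sinh^2\tau$. Since $\beta=0$, $w$ is constant on $\Sigma_\tau$ and $W=4\pi mw$. Thus
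\begin{equation}
w=m^{-1}\sinh^2u\qquad\mbox{on }\{u<\tau_*\}.
\end{equation}
As $u$ has no local minimum, this formula would extend by continuity to every point with $u=\tau_*$. No such point could then be critical, so $\tau_*=\infty$.

From $\alpha=\gamma=0$ and $p=2\coth\tau$ we get $k=w\coth u\;\bar g|_{T\Sigma_\tau}$. Along the gradient lines the metric of $\Sigma_\tau$ is therefore proportional to $\sinh^{-2}\tau$, and (\ref{gauss}) gives $K=m^{-2}\sinh^2\tau$. Consequently, on the whole of $V_3$,
\begin{equation}
\bar g=\frac{m^2}{\sinh^4u}\,du^2+\frac{m^2}{\sinh^2u}\,d\Omega^2 .
\end{equation}
With $r=m(\coth u-1)$ this is Bel's form (\ref{bel}). The case $n=1$ is settled.

\section{Several sources}

Let $\sigma_-=1$ and let $n$ be any finite number. It remains to prove (\ref{round}). We use the conformal doubling of Bunting and Masood-ul-Alam \cite{BM}, arranged as in Bray's comparison of mass and capacity \cite{Bray}. Both require a minimal boundary, and we shall only have surfaces with small $\int H^2$. The inequalities of Bray and Miao \cite{BrayMiao} allow such an error, but they assume a connected boundary and simple topology. We shall instead correct the mean curvature by a nonlinear conformal factor, at the cost of a scalar curvature that is small in $L^2$.

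Unless otherwise stated, metric notions refer in this section to the space metric $g=e^{2u}\bar g$. This metric is scalar flat, and $N=e^{-u}$ is harmonic for it. On $E$,
\begin{equation}
g_{ij}=\left(1+\frac{m}{2|x|}\right)^4\delta_{ij}+O(|x|^{-2}),\qquad
N=1-\frac m{|x|}+O(|x|^{-2}).
\end{equation}
Mean curvatures $H_g$ are taken with the unit normal $e$ pointing towards infinity. We fix $\rho_0$ such that the coordinate spheres of radius at least $\rho_0$ have $H_g>0$. Constants $C$ do not depend on the index $j$ introduced below.

(a) {\it Almost minimal surfaces}.- In the notation of Section 2, the mean curvature of $\Sigma_\tau$ for $g$ is $H_g=e^{-u}(H-2w)$. Hence
\begin{equation}
\int_{\Sigma_\tau}H_g^2=\gamma+(p-2)^2W=\gamma+\frac{Q^2}{(p+2)^2W}.
\end{equation}
Since $Q\le16\pi n$, the last term tends to zero, and $\gamma$ is integrable on $(0,\infty)$ by (\ref{lower}). So there are regular values $\tau_j\to\infty$ for which $\int H_g^2\to0$.

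(b) {\it A uniform trace inequality}.- Let $F_j$ be a set of least boundary area among those that contain $\{u>\tau_j\}$ and meet $E$ in a bounded set. By \cite[Theorem 1.3 and Eq.~(1.15)]{HI}, $\partial F_j$ is a compact $C^{1,1}$ surface, which is minimal away from $\Sigma_{\tau_j}$ and has the mean curvature of $\Sigma_{\tau_j}$ almost everywhere on the contact set. Thus $\int_{\partial F_j}H_g^2\to0$. By the maximum principle $\partial F_j$ does not meet $\{|x|\ge\rho_0\}$ for large $j$. Its exterior is connected, since filling in a bounded component would lower the area.

Let $f\ge0$ be smooth with compact support in the closed exterior of $F_j$. Comparing $F_j$ with $F_j\cup\{f>a\}$ shows that, for almost every $a>0$, the area of $\partial F_j\cap\{f>a\}$ is at most that of $\{f=a\}$. Integration over $a$ gives $\int_{\partial F_j}f\le\int|\nabla f|$.

Write $\partial F_j$ as a graph over a nearby smooth surface and mollify it. This approximates it in $C^1$ and in $W^{2,2}$, and the exteriors correspond by diffeomorphisms $C^1$-close to the identity. We obtain connected exterior domains $D_j$, containing $\{|x|\ge\rho_0\}$ and with smooth compact boundary, such that
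\begin{equation}
\label{trace}
\int_{\partial D_j}H_g^2\to0,\qquad
\int_{\partial D_j}|f|\le2\int_{D_j}|\nabla f|
\end{equation}
for every $f\in W^{1,1}(D_j)$ of bounded support. We choose smooth functions $h_j\ge|H_g|$ on $\partial D_j$ with $\|h_j\|_{L^2}\to0$.

(c) {\it The conformal correction}.- Fix a smooth function $\zeta$ on $V_3$, with $0\le\zeta\le1$, which vanishes on $\{|x|\ge2\rho_0\}$ and equals $1$ outside $\{|x|>\rho_0\}$. Choose numbers $b_j\in(\frac12,1)$ tending to $\frac12$. For $\psi\in L^6(D_j)$ with $\nabla\psi\in L^2(D_j)$ put
\begin{equation}
{\cal E}(\psi)=\int_{D_j}\left(|\nabla\psi|^2+\tfrac13\zeta\psi^6\right),\qquad
J(\psi)={\cal E}(\psi)-\tfrac14\int_{\partial D_j}h_j(b_j+\psi)^2 .
\end{equation}
Apply (\ref{trace}) to $f=\zeta^2(1+\psi^4)$. We have $\zeta^2|\psi|^3|\nabla\psi|\le\zeta\psi^6+|\nabla\psi|^2$ and $\zeta\psi^4\le1+\zeta\psi^6$, and $\nabla\zeta$ is supported in a fixed annulus. Hence $\int_{\partial D_j}(1+\psi^4)\le C(1+{\cal E})$, and by the Cauchy--Schwarz inequality
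\begin{equation}
\label{coercive}
\int_{\partial D_j}h_j(b_j+\psi)^2\le C\,\|h_j\|_{L^2}\left(1+{\cal E}(\psi)\right)^{1/2}.
\end{equation}
The Sobolev inequality on the fixed end gives moreover
\begin{equation}
\label{sobolev}
\|\psi\|_{L^6(|x|\ge\rho_0)}\le C\,\|\nabla\psi\|_{L^2(|x|\ge\rho_0)} .
\end{equation}
No uniform Sobolev inequality is available near the source, where the geometry might degenerate. The sextic term takes its place.

By (\ref{coercive}) and (\ref{sobolev}), $J$ is coercive. It is weakly lower semicontinuous, because the trace map into $L^2(\partial D_j)$ is compact. So it has a minimizer $\psi_j$, which we may take nonnegative since $J(|\psi|)\le J(\psi)$. It solves
\begin{equation}
\label{euler}
\Delta\psi_j=\zeta\psi_j^5\ \ \mbox{in }D_j,\qquad
4\,\partial_e\psi_j=-h_j(b_j+\psi_j)\ \ \mbox{on }\partial D_j .
\end{equation}
Being a nonnegative subsolution of a linear Robin problem, $\psi_j$ is locally bounded, and so it is smooth up to the boundary. Finally $J(\psi_j)\le J(0)\le0$ and (\ref{coercive}) imply
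\begin{equation}
\label{small}
{\cal E}(\psi_j)\to0 .
\end{equation}

(d) {\it Doubling}.- Let $N_j$ be the harmonic function on $D_j$ which vanishes on $\partial D_j$ and tends to $1$ at infinity. Then $0\le N_j\le N$. Define
\begin{equation}
\phi_\pm=b_j\pm(1-b_j)N_j+\psi_j,\qquad g_\pm=\phi_\pm^4\,g .
\end{equation}
We have $\phi_\pm\ge2b_j-1+\psi_j>\psi_j$. By (\ref{euler}) the scalar curvatures of $g_\pm$ are $R_\pm=-8\zeta\psi_j^5\phi_\pm^{-5}$, so that
\begin{equation}
\label{scalar}
\int_{D_j}R_\pm^2\,dV_{g_\pm}=64\int_{D_j}\zeta^2\psi_j^{10}\phi_\pm^{-4}
\le64\int_{D_j}\zeta\psi_j^6\to0 .
\end{equation}
On $\partial D_j$ both factors equal $\phi=b_j+\psi_j$, so the two induced metrics agree. The mean curvatures $H_\pm=\phi^{-3}(H_g\phi+4\partial_e\phi_\pm)$ satisfy
\begin{equation}
\label{corner}
H_++H_-=2\phi^{-2}(H_g-h_j)\le0 .
\end{equation}

Glue $(D_j,g_+)$ to $(D_j,g_-)$ along the boundary. Inequality (\ref{corner}) is Miao's corner condition. Under it the metric can be smoothed in an arbitrarily thin collar, with a uniformly small change and with a lower bound on the scalar curvature that is independent of the width \cite[Proposition 3.1]{Miao}. Taking the collar thin enough for each $j$, we obtain smooth complete manifolds $(M_j,\tilde g_j)$ with two asymptotically flat ends. Their scalar curvatures $\tilde R_j$ vanish for $|x|\ge2\rho_0$ in both ends, and by (\ref{scalar}) their negative parts satisfy
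\begin{equation}
\label{negative}
\|\tilde R_j^-\|_{L^2(M_j,\tilde g_j)}\to0 .
\end{equation}

(e) {\it The mass}.- A harmonic function $f\in L^6$ on $\{|x|>2\rho_0\}$ is $O(|x|^{-1})$, by interior estimates and comparison with $1-N$. The flat Laplacian of $(1+m/2|x|)f$ is then $O(|x|^{-5})$. It follows that $f={\rm const}/|x|+O(|x|^{-2})$ for $|x|\ge3\rho_0$, with all constants bounded by multiples of $\|f\|_{L^6}$.

We apply this to $\psi_j$, using (\ref{sobolev}) and (\ref{small}), and to $1-N_j$, which is at most $C(1-N)$ on $\{|x|\ge\rho_0\}$. Uniformly in $j$,
\begin{equation}
\psi_j=\frac{q_j}{|x|}+O(|x|^{-2}),\qquad N_j=1-\frac{c_j}{|x|}+O(|x|^{-2}),
\end{equation}
where $q_j\to0$ and $c_j\le C$. Also $c_j\ge m$, because $N_j\le N$. Passing to a subsequence, $c_j\to c_\infty\ge m$, and $N_j$ converges smoothly on compact subsets of $\{|x|>\rho_0\}$ to a harmonic function $N_\infty\le N$.

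On the end that carries $g_+$ we have, uniformly in $j$,
\begin{equation}
\label{mass}
\tilde g_j=\left(1+\frac{m_j}{2|x|}\right)^4|dx|^2+O(|x|^{-2}),\qquad
m_j=m-2(1-b_j)c_j+2q_j .
\end{equation}
Thus $m_j\to m-c_\infty\le0$. From now on $x$ denotes the coordinates of this end. We fix $\rho_1\ge3\rho_0$ such that the spheres of radius at least $\rho_1$ have positive mean curvature for every $\tilde g_j$.

(f) {\it Flatness of the limit}.- We use the following theorem of Bray, Kazaras, Khuri and Stern \cite[Theorem 1.2]{BKKS}. Consider an end, of mass $\tilde m$, of a complete asymptotically flat 3-manifold whose scalar curvature $\tilde R$ is integrable, of any sign. The end lies in an exterior region $X$, diffeomorphic to $\mathbb R^3$ minus finitely many balls and with minimal boundary \cite[Lemma 4.1]{HI}. If $v$ is harmonic on $X$, has zero normal derivative on $\partial X$ and is asymptotic to one of the coordinates of the end, then
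\begin{equation}
\label{bkks}
16\pi\tilde m\ge\int_X\left(\frac{|\nabla^2v|^2}{|\nabla v|}+\tilde R\,|\nabla v|\right).
\end{equation}

In this paragraph metric notions refer to $\tilde g_j$. Let $X_j$ be the exterior region of the end (\ref{mass}). It contains $\{|x|\ge\rho_1\}$, which no compact minimal surface can enter. For $a=1,2,3$, let $y^a_j$ be $x^a(1+m_j/2|x|)^{-1}$ multiplied by a fixed cut-off function, supported in $\{|x|>\rho_1\}$ and equal to $1$ near infinity. The function $x^a(1+m_j/2|x|)^{-1}$ is harmonic for the leading term of (\ref{mass}). Hence $|\Delta y^a_j|\le C|x|^{-3}$, and $\Delta y^a_j$ is bounded in $L^{6/5}$.

By the Lax--Milgram lemma the Neumann problem $\Delta f^a_j=-\Delta y^a_j$ on $X_j$ has a solution of finite energy that tends to zero at infinity. The Sobolev inequality on the end gives
\begin{equation}
\|\nabla f^a_j\|^2_{L^2(X_j)}\le C\|f^a_j\|_{L^6(|x|\ge\rho_1)}\le C\|\nabla f^a_j\|_{L^2(X_j)},
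\end{equation}
so both norms are bounded. The function $v^a_j=y^a_j+f^a_j$ is admissible in (\ref{bkks}), and $\nabla v^a_j=\nabla f^a_j$ on the support of $\tilde R_j$. Therefore, by (\ref{negative}),
\begin{equation}
\label{final}
0\le\int_{X_j}\frac{|\nabla^2v^a_j|^2}{|\nabla v^a_j|}
\le16\pi m_j+C\|\tilde R_j^-\|_{L^2}\longrightarrow16\pi(m-c_\infty)\le0 .
\end{equation}

This forces $c_\infty=m$. The nonnegative $g$-harmonic function $N-N_\infty$ is then $O(|x|^{-2})$. It must vanish, since otherwise it would exceed a positive multiple of $1-N$ near infinity. So on compact subsets of $\{|x|>\rho_1\}$ the metrics $\tilde g_j$ converge smoothly to
\begin{equation}
\tilde g=\left(\frac{1+N}2\right)^4g=\cosh^4(u/2)\,\bar g .
\end{equation}

By interior elliptic estimates, a subsequence of the $v^a_j$ converges there locally in $C^2$ to functions $v^a=y^a+f^a$, where $y^a=x^a$ near infinity and $\nabla f^a\in L^2$. By (\ref{final}) their $\tilde g$-Hessians vanish. The scalar products of the three parallel fields $\nabla v^a$ are constant, and they equal $\delta^{ab}$ because $\nabla f^a\in L^2$. Hence $\tilde g$ is flat near infinity and, by analyticity, on all of $V_3$.

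(g) {\it Conclusion}.- We return to the metric $\bar g$. The conformal transformation law of the Ricci tensor and (\ref{einstein}) give
\begin{equation}
{\rm Ric}(\tilde g)=-\tanh(u/2)\left[\nabla^2u-\coth u\,\left(3\,du\otimes du-w^2\bar g\right)\right].
\end{equation}
The bracket therefore vanishes. Its mixed components give $\nabla^\top w=0$. Its tangential components give $k^\circ=0$ and $H=2w\coth u$, whence $H=pw$. This is (\ref{round}), and Section 3(e) shows that the solution is (\ref{bel}).

\section{Summary and concluding remarks}

(i) We have proved the following. {\it Every static vacuum solution satisfying (H1) and (H2) has $\sigma_-\le1$ and $\sigma_+\ge-1$. If it also satisfies (H3), then $\sigma_-=1$ if and only if it is globally
\begin{equation}
ds^2=-\frac r{r+2m}\,dt^2+\frac{r+2m}r\,dr^2+(r+2m)^2d\Omega^2,\qquad r>0,\ m>0,
\end{equation}
and $\sigma_+=-1$ if and only if it is globally
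\begin{equation}
ds^2=-\frac{r+2|m|}r\,dt^2+\frac r{r+2|m|}\,dr^2+r^2d\Omega^2,\qquad r>0,\ m<0.
\end{equation}
In both cases the source is a single point.} The statements on $\sigma_+$ follow from those on $\sigma_-$ by $u\to-u$. Bel's two nonzero exponents $s=\pm1$ are thus the extreme ones among all isolated static fields.

(ii) The threshold is sharp. By (\ref{zvindex}), for every $m>0$ and every number in $(0,1)$ there is a non-spherical point mass on $\mathbb R^3$ minus a point with that number as its index $\sigma_-$. Replacing $u$ by $-u$ gives the corresponding examples with $m<0$.

(iii) At a compact regular non-degenerate horizon, $A/r$ tends to twice the surface gravity, and (H2) and (H3) hold. So (i) contains the theorem of \cite{Israel,Robinson,BM}. Moreover, (H2) and the condition $\sigma_-=1$ served only to show that $A\to0$ along the sequences of (H2) and that $\lambda=2$. Since $|\nabla N|_g=Aw$, the first inequality of (\ref{growth}) gives $\lambda=2$ whenever $|\nabla N|_g=O(A^{-\varepsilon})$ for all $\varepsilon>0$. Thus, for any solution other than Schwarzschild's which satisfies (H1) and (H3) and has $A\to0$ along those sequences, the maximum of $|\nabla N|_g$ over the equipotentials diverges at least like a fixed negative power of $A$.

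(iv) For $n=1$ the result is quantitative. If $\sigma=\sigma_->0$, Eqs.~(\ref{lower}) and (\ref{upper}) give $4W^2\le W'^2-16\pi W\le4\sigma^{-2}W^2$. Integrating these inequalities and using (\ref{lower}) and (\ref{upper}) again, we find for every $\tau>0$
\begin{gather}
4\pi\sinh^2\tau\le W(\tau)\le4\pi\sigma^2\sinh^2(\tau/\sigma),\\
\int_0^\tau(2\alpha+2\beta+\gamma)\,d\tau'\le8\pi(1-\sigma^2)\sinh^2(\tau/\sigma).
\end{gather}
An index close to $1$ therefore forces the equipotentials in any fixed range of the potential to be nearly spherical, in the integral sense measured by $\alpha$, $\beta$ and $\gamma$.

(v) Condition (H3) is used only in the case of equality. We do not know whether it can be dropped.

\end{document}
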